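# A short proof of topological recursion for generalised Kontsevich graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Belliard, Charbonnier, Eynard and Garcia-Failde proved that the generating series of ciliated maps, the Feynman graphs of the generalised Kontsevich model, are computed by topological recursion. We give a short, self-contained proof. The graph series solve a single equation, which has only one solution. The output of the recursion solves the same equation, by Liouville's theorem. The argument treats all topologies together, including the disc and the cylinder, and allows ramification points of any order.

## 1. Introduction

**Known results.** The theorem is due to Belliard, Charbonnier, Eynard and Garcia-Failde [1, §§2–3], for generic parameters. Their proof has five stages:

1. Relate four families of graphs and derive a Tutte equation.
2. Prove two theorems on the poles of the graph series.
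3. Solve the disc and the cylinder by separate arguments.
4. Identify two families of auxiliary polynomials and extract the linear and quadratic loop equations.
5. Deduce the recursion.

For the non-generic potential $V'(z)=z^r$ they also need a limit theorem from [2]. General limit theorems are proved in [3].

A second approach uses integrability. Guo, Ji, Yang and Zhang [4] identify the generalised Kontsevich matrix integral with the recursion on the curve $x=V'(z)$, $y=z$, which is the curve for $N=0$ below. They use the Harish-Chandra–Itzykson–Zuber formula, KP integrability of both sides, and the string equation. KP integrability of the recursion on rational curves is itself a substantial theorem, proved through the $x$–$y$ swap formula by Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin [5, 6].

**What is new.** Our contribution is the proof. We reverse the direction of [1] and check that the output of the recursion satisfies the combinatorial equation.

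The poles of that output are known by construction, so no analysis of the poles of the graph series is needed. The disc and the cylinder are the first two coefficients of one identity. We need neither matrix integrals nor integrable hierarchies. We use no result of [1] and no general theorem on topological recursion: even the symmetry of its output is proved along the way.

The same argument removes the genericity assumptions of [1], without any passage to a limit.

**Borrowed ideas.** Section 4 streamlines the Tutte decomposition and the divided-difference insertions of [1]. Our root vertex plays the role of their square vertex. Equation (E) is a graph form of the Ward identity of the generalised Kontsevich model [7]. The product over sheets in Section 5 comes from Chekhov, Eynard and Orantin [8], and is also used in [1]. Deriving global loop equations from the recursion is a standard step in the construction of quantum curves [9, 10], and Lemma 3 is a form of the known higher loop equations [9, 11]. Everything we need from these sources is proved below.

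## 2. Statement

Let $X=V'$ be a complex polynomial of degree $r\ge2$ with leading coefficient $v$. The divided differences of a polynomial $f$ are the symmetric polynomials defined by $f[a]=f(a)$ and

$$f[a,a',a_2,\dots,a_d]=\frac{f[a,a_2,\dots,a_d]-f[a',a_2,\dots,a_d]}{a-a'}.\tag{1}$$

Fix $N\ge0$ and $\lambda_1,\dots,\lambda_N\in\mathbb C$, and put $\Lambda_j=X(\lambda_j)$. Our only hypothesis is

$$X[\lambda_j,\lambda_k]\neq0\quad\text{for all }j,k,\text{ including }j=k.\tag{A}$$

It says that the edge weights below are finite.

### Ciliated maps

A *ciliated map* of type $(g,n)$, with $n\ge1$, is a connected ribbon graph of genus $g$ with black vertices of degree at least $3$ and $n$ numbered white vertices of degree $1$. The white vertices lie in distinct faces. The edge at a white vertex is a *cilium*.

The face containing white vertex $i$ has label $z_i$. Every other face is *unmarked*: it is assigned an index $j\in\{1,\dots,N\}$ and has label $\lambda_j$. The weight of a map is the product of the following factors:

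- $1/X[a,a']$ for each edge whose sides have labels $a,a'$;
- $-X[a_1,\dots,a_d]$ for each black vertex whose corners have labels $a_1,\dots,a_d$ (this is zero if $d>r+1$);
- $t$ for each unmarked face.

Let $W_{g,n}(z_1,\dots,z_n)$ be the sum of the weights. It is symmetric in the $z_i$. By Euler's formula, each power of $t$ receives contributions from finitely many maps.

### The spectral curve

Put
$$y(\zeta)=\zeta+\sum_{j=1}^N\frac{\kappa_j}{\zeta-\xi_j},$$
and let $Q(\zeta)$ be the polynomial part of $X(y(\zeta))$ at infinity. It has degree $r$ and leading coefficient $v$. Impose
$$Q(\xi_j)=\Lambda_j,\qquad \kappa_jQ'(\xi_j)=t.\tag{2}$$
At $t=0$, these equations are solved by $\xi_j=\lambda_j$, $\kappa_j=0$, $Q=X$. The Jacobian in $(\xi,\kappa)$ at this solution is triangular, with diagonal entries $X'(\lambda_j)\ne0$. So the solution extends uniquely and holomorphically to small $t$.

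Choose a nonempty finite set $Z\supseteq\{\lambda_j\}$ such that $X[a,a']\neq0$ on $Z\times Z$. Let $U$ be a union of discs around its points, so small that $X[a,a']\ne0$ on $\overline U\times\overline U$. Then $x=X(z)$ maps $U$ biholomorphically onto a bounded open set $D$. We always write $x=X(z)$ and $x_i=X(z_i)$ for corresponding points.

For small $t$, the polynomial $Q$ has an inverse branch $\zeta(x)$ on $D$, holomorphic in $(x,t)$ and equal to $z$ at $t=0$. It satisfies $\zeta(\Lambda_j)=\xi_j$. Also for small $t$, the function $y$ is holomorphic with $y'\neq0$ at every zero of $Q'$.

### The recursion

Set
$$\omega_{0,1}=y\,dQ,\qquad \omega_{0,2}=\frac{d\zeta_1\,d\zeta_2}{(\zeta_1-\zeta_2)^2}.$$
Let $b$ be a zero of $Q'$ of order $m-1$. For $\zeta$ near $b$, let $\mathfrak f(\zeta)$ be the set of the $m-1$ points $\eta\ne\zeta$ near $b$ with $Q(\eta)=Q(\zeta)$. Write $\zeta_I=(\zeta_i)_{i\in I}$. For $2g+|I|\ge2$, topological recursion [12, 13, 14] defines

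$$\omega_{g,1+|I|}(\zeta_0,\zeta_I)=\sum_b\operatorname*{Res}_{\zeta=b}\frac{d\zeta_0}{\zeta_0-\zeta}\,\Phi_{b,g}(\zeta;\zeta_I),\tag{3}$$

where

$$\Phi_{b,g}(\zeta;\zeta_I)=\sum_{\emptyset\ne S\subseteq\mathfrak f(\zeta)}\frac{(-1)^{|S|+1}\,R_g(S\cup\{\zeta\};\zeta_I)}{dQ(\zeta)^{|S|}\prod_{\eta\in S}\big(y(\zeta)-y(\eta)\big)},$$

$$R_g(S;\zeta_I)=\sum{}'\ \prod_{k=1}^p\omega_{g_k,|B_k|+|I_k|}(B_k,\zeta_{I_k}).$$

The last sum runs over set partitions $\{B_1,\dots,B_p\}$ of $S$, decompositions $I=I_1\sqcup\dots\sqcup I_p$, and genera with $\sum g_k=g+p-|S|$. The prime excludes factors $\omega_{0,1}$. The formula presupposes that the differentials already computed are symmetric.

In words, (3) says that $\omega_{g,1+|I|}(\cdot,\zeta_I)$ is the sum over $b$ of the principal parts of $\Phi_{b,g}$ at $b$.

If $m=2$ and $\mathfrak f(\zeta)=\{\bar\zeta\}$, then
$$\Phi_{b,g}=\frac{\omega_{g-1,2+|I|}(\zeta,\bar\zeta,\zeta_I)+\sum'\omega_{g_1,1+|I_1|}(\zeta,\zeta_{I_1})\,\omega_{g_2,1+|I_2|}(\bar\zeta,\zeta_{I_2})}{(y(\zeta)-y(\bar\zeta))\,dQ(\zeta)}.$$
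This form is odd under $\zeta\mapsto\bar\zeta$. So the kernel in (3) may be replaced by its odd part $\frac12\int_{\bar\zeta}^{\zeta}\omega_{0,2}(\zeta_0,\cdot)$, which gives the Eynard–Orantin formula as written in [1, §3.3].

**Theorem.** *Assume (A). There is $t_0>0$ such that the following holds for $0<|t|<t_0$. The recursion (3) produces symmetric differentials, every series $W_{g,n}$ converges on $U^n$, and*

$$\frac{\omega_{g,n}(\zeta(x_1),\dots,\zeta(x_n))}{dx_1\cdots dx_n}=W_{g,n}(z_1,\dots,z_n)+\delta_{g,0}\delta_{n,1}\Big(z_1+\sum_j\frac{t}{x_1-\Lambda_j}\Big)+\frac{\delta_{g,0}\delta_{n,2}}{(x_1-x_2)^2}.\tag{4}$$

To recover the normalisation of [1], put $t=\alpha^{-(r+1)}$ and multiply $W_{g,n}$ and $\omega_{g,n}$ by $t^{2g-2+n}$. This is the recursion with $\omega_{0,1}=\alpha^{r+1}y\,dQ$.

The main theorem of [1], together with its disc and cylinder formulas, is the case where $X'$ has simple zeros and the $\Lambda_j$ are distinct. The higher recursion of [1, §3.4] is the case $Q=\zeta^r$.

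## 3. An equation with only one solution

Let $h,\epsilon_1,\epsilon_2,\dots$ be commuting formal variables with $\epsilon_i^2=0$, and put $\epsilon_I=\prod_{i\in I}\epsilon_i$ for finite $I$. A *series* is an expression
$$A=\sum_{g\ge0,\ I}h^g\epsilon_I\,A_{g,|I|}(p_I),$$
where each $A_{g,n}$ is a symmetric function of $n$ points, called *spectators*. The coefficients may also depend on other variables. Series form a commutative ring.

The *level* of $h^g\epsilon_I$ is $2g+|I|$. For a point $p$, put
$$\nabla_pA=\sum_{g,I}h^{g+1}\epsilon_I\,A_{g,|I|+1}(p,p_I).$$
The operators $\nabla_p$ commute and raise the level by one. They are derivations, because each spectator in a product belongs to exactly one of the factors.

Let $\mathcal A$ be the ring of series $A(x)$ whose coefficients are holomorphic in $x\in D$ and in spectators $x_i\in D$. We use it in two ways: with $t$ a fixed number, or with coefficients that are formal Laurent series in $t^{1/q}$ for some integer $q\ge1$.

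For an expression $F(x')$, define
$$\rho[F(x')]=t\sum_jF(\Lambda_j)+\sum_i\epsilon_i\,\frac{\partial F}{\partial x'}(x_i).$$
For $Y\in\mathcal A$, define a linear operator $T_Y$ on $\mathcal A$ by
$$(T_YA)(x)=Y(x)A(x)+\nabla_xA(x)+\rho\Big[\frac{A(x)-A(x')}{x-x'}\Big].$$
We will show that both sides of the theorem give solutions of
$$X(T_Y)\,1=x.\tag{E}$$

**Lemma 1.** *Let $Y,\tilde Y\in\mathcal A$ have Laurent coefficients, with level-zero terms $z+O(t)$. If both satisfy (E) through level $\ell$, then they agree through level $\ell$.*

*Proof.* Order terms first by level and then by the exponent of $t$. The operators $T_Y-z$ and $T_{\tilde Y}-z$ strictly raise this order. Moreover,
$$T_Y^k-T_{\tilde Y}^k=\sum_{i+j=k-1}T_Y^i\,(Y-\tilde Y)\,T_{\tilde Y}^j.$$
Suppose $Y\ne\tilde Y$, and let $\Delta$ be the lowest-order part of $Y-\tilde Y$. The part of $X(T_Y)1-X(T_{\tilde Y})1$ of the same order is $X'(z)\Delta$. This is nonzero, because $X'$ does not vanish on $U$. Hence $\Delta$ has level greater than $\ell$. ∎

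## 4. The graphs solve (E)

Put
$$W=\sum_{g,I}h^g\epsilon_I\,W_{g,1+|I|}(z,z_I),\qquad Y^{\rm gr}=z+W\in\mathcal A.$$

**Proposition 2.** *$Y^{\rm gr}$ satisfies (E).*

*Proof.* A *rooted map* is a connected ribbon graph with black vertices as before, white vertices numbered by a finite set $I$, and one further vertex, the *root*, of any degree $d\ge0$. An arrow issues from the root into one of its corners. The face containing the arrow is the *root face*, and has label $z$. The white vertices lie in distinct faces other than the root face, with labels $z_i$. The remaining faces are unmarked. Rooted maps have no nontrivial automorphisms.

The arrow and the $d$ half-edges cut a neighbourhood of the root into $d+1$ corners $c_0,\dots,c_d$, in cyclic order starting from the arrow. Their labels $a_0,\dots,a_d$ satisfy $a_0=a_d=z$.

Given a polynomial $f(u)$, give the root the weight $f[a_0,\dots,a_d]$ and keep all other weights. Let $\langle f\rangle\in\mathcal A$ be the sum over rooted maps of $h^g\epsilon_I$ times the weight.

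**Step 1: three evaluations.** We claim that
$$\langle1\rangle=1,\qquad\langle u\rangle=Y^{\rm gr},\qquad\langle X\rangle=x.\tag{5}$$
The only map with $d=0$ is a single vertex, and it contributes $f(z)$. A root of degree $1$ can be regarded as a white vertex, so the maps with $d=1$ contribute $f[z,z]\,W$. This proves the first two identities.

For $d\ge2$, turn the root into a black vertex and the arrow into a cilium. This is a bijection onto the ciliated maps counted by $W$. When $f=X$, it multiplies the weight by $-1/X[z,z]$. So the maps with $d\geq2$ contribute $-X[z,z]\,W$ to $\langle X\rangle$, and they cancel the maps with $d=1$. This proves (5).

It now suffices to prove
$$\langle uf\rangle=T_{Y^{\rm gr}}\langle f\rangle,\tag{6}$$
since then $X(T_{Y^{\rm gr}})1=\langle X\rangle=x$.

**Step 2: grafting.** Let $F$ be a face without a white vertex. Its *sites* are its corners and edge sides, listed in order along its boundary. For the root face, the list runs from $c_0$ to $c_d$.

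To *graft* an edge at a site is to attach one end of it there, pointing into $F$. At a corner, we attach it to the existing vertex. At an edge side, we attach it to a new trivalent black vertex subdividing that edge.

Each site supplies one argument of one factor of the weight. Taking the divided difference in that argument gives the weight after grafting, apart from the factor for the new edge. At a corner this is (1). At an edge side it is the identity
$$\frac{1}{a-a'}\Big(\frac1{X[a,a'']}-\frac1{X[a',a'']}\Big)=\frac1{X[a,a'']}\cdot\big(-X[a,a',a'']\big)\cdot\frac1{X[a',a'']}.$$

Let $w(a)$ be the product of the edge and vertex weights, as a function of the label $a$ of $F$. Change $a'$ to $a$ one site at a time, and divide the resulting telescoping sum by $X(a)-X(a')=(a-a')X[a,a']$. This gives
$$\frac{w(a)-w(a')}{X(a)-X(a')}=\sum_{\text{sites }\sigma}w_\sigma(a,a').\tag{7}$$
Here $w_\sigma(a,a')$ is the weight after grafting at $\sigma$ an edge of weight $1/X[a,a']$, with the boundary of $F$ labelled $a$ before the new edge and $a'$ after it.

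In particular, let $F$ be a non-root face and take $a=a'=z_i$. Then (7) says that $\partial/\partial x_i$ sums over all ways of grafting a cilium in $F$.

Grafting is undone by deleting the edge and, if a black vertex becomes bivalent, merging its two edges. These two edges are distinct as long as that vertex remains connected to the root, which holds in both uses below.

**Step 3: the first edge at the root.** By (1),
$$\big((u-z)f\big)[z,a_1,\dots,a_d]=f[a_1,\dots,a_d]\qquad(d\ge1),$$
and the left side vanishes for $d=0$. So $\langle uf\rangle-z\langle f\rangle$ counts rooted maps with $d\ge1$ and root weight $f[a_1,\dots,a_d]$.

Let $e$ be the edge leaving the root between $c_0$ and $c_1$, and let $F$ be the face containing $c_1$. There are three cases.

*(a) $F$ is the root face.* Detach this end of $e$ from the root and cap it with a new white vertex. The root face splits into two faces labelled $z$, one containing the arrow and the other the new white vertex. The corners $c_0$ and $c_1$ merge, so the root now has its usual weight.

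The result is either a rooted map of genus $g-1$ with one more white vertex, or a rooted map together with a ciliated map, of total genus $g$. Gluing the white vertex back, just after the arrow, inverts the operation. The contribution is
$$\nabla_x\langle f\rangle+W\langle f\rangle.$$

*(b) $F$ is unmarked, with index $j$.* The edge $e$ separates two different faces, so deleting it preserves connectedness and genus. We obtain a rooted map together with a site of its root face, namely the site where the other end of $e$ was attached.

Conversely, graft an edge at any site of the root face, and join its free end to the root just after the arrow. The part of the root face before that site becomes $F$. By (7) with $a=\lambda_j$ and $a'=z$, the total contribution is
$$t\sum_j\frac{\langle f\rangle(x)-\langle f\rangle(\Lambda_j)}{x-\Lambda_j}.$$

*(c) $F$ contains white vertex $i$.* The cilium at this vertex has $F$ on both sides, so it is not $e$. Remove it, keeping the label $z_i$. By Step 2, summing over its positions amounts to applying $\epsilon_i\,\partial/\partial x_i$. The remaining maps are counted as in (b). The total contribution is
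$$\sum_i\epsilon_i\frac{\partial}{\partial x_i}\frac{\langle f\rangle(x)-\langle f\rangle(x_i)}{x-x_i}.$$

Adding $z\langle f\rangle$ to the three contributions gives (6). ∎

**Example.** For $X=u^2$ and $N=0$, the coefficients of $\epsilon_1$ and $h$ in (E) are
$$2z\,W_{0,2}(z,z_1)+\frac{\partial}{\partial x_1}\frac1{z+z_1}=0,\qquad 2z\,W_{1,1}(z)+W_{0,2}(z,z)=0.$$
They give $W_{1,1}=-1/(32z^5)$, in agreement with the direct enumeration in [1, §4.4].

## 5. The recursion solves (E)

Fix a small $t$. Say that $\omega_{g,n}$ has level $2g+n-1$. Fix $\ell\ge1$, and **assume that the differentials of level less than $\ell$ are symmetric.** Those of level $\ell$ are then defined, and are symmetric in all arguments except possibly the first. Throughout this section, we discard terms of level greater than $\ell$.

By induction from (3), each $\omega_{g,n}$ of level at least $2$ is a finite sum of terms
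$$C\prod_{i=1}^n\frac{d\zeta_i}{(\zeta_i-b_i)^{k_i}},\qquad Q'(b_i)=0,\quad k_i\ge1,\tag{8}$$
with $C$ independent of the $\zeta_i$. Indeed, the Taylor coefficients at $\zeta=b$ of the kernel and of $\omega_{0,2}(\zeta,\zeta_i)$ have this form in the other variable.

Take the points $\zeta_i$ as spectators, and define
$$\Omega(\eta)=\sum_{g,I}h^g\epsilon_I\,\frac{\omega_{g,1+|I|}(\eta,\zeta_I)}{dQ(\eta)\prod_{i\in I}dQ(\zeta_i)},\qquad J_\eta=\Omega(\eta)+\nabla_\eta.$$
The operators $J_\eta$ at distinct points commute. Their commutator is $\nabla_\eta\Omega(\eta')-\nabla_{\eta'}\Omega(\eta)$, which involves only differentials of level less than $\ell$, and these are symmetric.

For a finite set $S$ of points and scalars $u_\eta$, the Leibniz rule gives
$$\prod_{\eta\in S}(J_\eta-u_\eta)\,1=\sum_{\text{partitions of }S}\ \prod_{\text{blocks }\{\eta_1,\dots,\eta_k\}}\nabla_{\eta_2}\cdots\nabla_{\eta_k}\big(\Omega(\eta_1)-u_{\eta_1}\big).\tag{9}$$
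When $u_\eta=y(\eta)$, the coefficient of $h^g\epsilon_I$ in (9) is $R_g(S;\zeta_I)$ divided by $dQ$ in each variable.

For $p\in\mathbb C\setminus\{\xi_j\}$ and $x\ne Q(p)$ near $Q(p)$, put
$$L_p(x)=\prod_{Q(\eta)=x,\ \eta\text{ near }p}(u-J_\eta).$$

**Lemma 3.** *Let $p_1,\dots,p_k$ be distinct points of $Q^{-1}(c)\setminus\{\xi_j\}$. If the spectators avoid these points and the zeros of $Q'$, then the coefficients of $L_{p_1}(x)\cdots L_{p_k}(x)\,1$ are holomorphic at $x=c$.*

*Proof.* First let $k=1$. The claim is clear if $Q'(p_1)\neq0$, so let $p_1=b$ be a zero of $Q'$ of order $m-1$.

Let $M(u,x)$ be the coefficient of $h^g\epsilon_I$ in $L_b(x)1$. It is symmetric in the $m$ points $\eta$, so it is meromorphic in $x$. At level zero it equals $\prod_\eta(u-y(\eta))$, which is holomorphic.

At positive level, $M$ has degree less than $m$ in $u$. Put $u=y(\zeta)$ and $x=Q(\zeta)$, and expand the product using
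$$u-J_\eta=\big(y(\zeta)-y(\eta)\big)-\big(J_\eta-y(\eta)\big).$$
The first bracket vanishes for $\eta=\zeta$, so (9) gives
$$\frac{M(y(\zeta),Q(\zeta))\;dQ(\zeta)\prod_{i\in I}dQ(\zeta_i)}{\prod_{\eta\in\mathfrak f(\zeta)}\big(y(\zeta)-y(\eta)\big)}=\Phi_{b,g}(\zeta;\zeta_I)-\omega_{g,1+|I|}(\zeta,\zeta_I).$$

The right side is holomorphic at $b$. At level $1$ it is just $-\omega_{0,2}$, and at higher levels the principal parts cancel by (3). On the left, $dQ$ and the denominator both vanish to order exactly $m-1$, since $y'(b)\ne0$. Hence $M(y(\zeta),Q(\zeta))$ is holomorphic at $b$.

Now write
$$M(u,x)=\sum_{j=0}^{m-1}e_j(x)\,(u-y(b))^j.$$
After the substitution, a nonzero $j$-th term has order $m\operatorname{ord}_c(e_j)+j$ at $\zeta=b$. These orders are distinct modulo $m$, so each of them is nonnegative. Since $j<m$, every $e_j$ is holomorphic at $c$. This proves the case $k=1$.

For general $k$, give the factors independent arguments $x^{(1)},\dots,x^{(k)}$ near $c$. The coefficients of $L_{p_1}(x^{(1)})\cdots L_{p_k}(x^{(k)})1$ are meromorphic, with poles at most along the hyperplanes $x^{(i)}=c$.

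Commute $L_{p_i}$ to the right. By the case $k=1$, the series $L_{p_i}(x^{(i)})1$ has no pole along the $i$-th hyperplane. The other factors cannot create one: they only multiply by functions independent of $x^{(i)}$ and set spectators equal to unramified points away from $p_i$. So there are no poles, and we may set every $x^{(i)}$ equal to $x$. ∎

From now on let $\zeta_i=\zeta(x_i)$ with $x_i\in D$, and put
$$Y^{\rm tr}(x)=\Omega(\zeta(x))-\rho\Big[\frac1{x-x'}\Big]=\Omega(\zeta(x))-\sum_j\frac t{x-\Lambda_j}-\sum_i\frac{\epsilon_i}{(x-x_i)^2}.$$
The identity (4) says exactly that $Y^{\rm tr}=Y^{\rm gr}$.

We have $Y^{\rm tr}\in\mathcal A$. At level $0$, the poles cancel by (2). At level $1$, the coefficient is
$$\partial_x\partial_{x_i}\log\frac{\zeta(x)-\zeta(x_i)}{x-x_i},$$
which is holomorphic because $\zeta$ is injective on $D$. At higher levels, use (8) and the fact that $\zeta(D)$ contains no zero of $Q'$.

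**Proposition 4.** *$Y^{\rm tr}$ satisfies (E) through level $\ell$.*

*Proof.* Write $T=T_{Y^{\rm tr}}$, and define two polynomials in $u$:
$$P(x)=v\prod_{Q(\eta)=x}(u-J_\eta)\,1\quad(x\in\mathbb C),\qquad H(x)=v\prod_{\substack{Q(\eta)=x\\ \eta\ne\zeta(x)}}(u-J_\eta)\,1\quad(x\in D).$$

The points $\xi_j$ and $\zeta_i$ lie in $\zeta(D)$. The roots $\eta$ occurring in $H$ lie outside $\zeta(D)$, and so do all the roots when $x\notin D$. By Lemma 3, $H$ belongs to $\mathcal A[u]$, and $P$ is holomorphic at every $x\notin D$.

On $D$ we have $P=(u-J_{\zeta(x)})H$. By the definitions of $Y^{\rm tr}$ and $T$, this reads
$$P(x)+\rho\Big[\frac{H(x')}{x-x'}\Big]=(u-T)H(x).\tag{10}$$
The left side is holomorphic at every point outside $D$, and the right side is holomorphic on $D$. Hence each coefficient of the left side is an entire function of $x$.

Fix $u$ and the spectators, and let $x\to\infty$. The $\rho$-term in (10) tends to zero. We claim that $P-(X(u)-x)$ also tends to zero. The roots $\eta$, the values $y(\eta)$, and the differences $\eta-\eta'$ and $y(\eta)-y(\eta')$ for distinct roots all have exact order $|x|^{1/r}$. Likewise $Q'(\eta)$ has exact order $|x|^{1-1/r}$.

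- *Level zero.* The polynomial $v\prod_\eta(u-y(\eta))-X(u)+x$ has degree less than $r$ in $u$. At each of the $r$ nodes $u=y(\eta)$ it takes the value $Q(\eta)-X(y(\eta))$, which tends to zero by the definition of $Q$. The Lagrange basis polynomials for these nodes stay bounded at fixed $u$. So the polynomial tends to zero.

- *Positive level.* Expand the coefficient of $h^g\epsilon_I$ in $P$ by (9). Each product contains at least one factor coming from a differential other than $\omega_{0,1}$. Every such factor is $O(1/x)$, by (8) and the formula for $\omega_{0,2}$. There are at most $r-1$ other factors, each of the form $u-y(\eta)$. So the product is $O(|x|^{-1/r})$.

Liouville's theorem now gives
$$(u-T)H=X(u)-x.$$
Apply $T^k$ to the coefficient of $u^k$ on each side, and sum over $k$. The left side telescopes to $0$, and the right side gives $X(T)1-x$. ∎

## 6. Proof of the theorem

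To apply Lemma 1, we need to expand $Y^{\rm tr}$ in $t$. By Puiseux's theorem, the zeros $b$ of $Q'$ are holomorphic functions of $s=t^{1/q}$ for some $q$. Choose $t_0$ so that the constructions of Section 2 hold for $|t|<t_0$, and so that zeros which are distinct as functions of $s$ do not meet for $0<|t|<t_0$. This choice does not depend on $(g,n)$.

The residues in (3) are computed by Laurent expansion at $b$. Therefore the constants $C$ in (8) are obtained from $b$, $\xi_j$, $\kappa_j$ and the coefficients of $Q$ by ring operations over $\mathbb C$ and by division by
$$b-b',\qquad b-\xi_j,\qquad y'(b),\qquad Q^{(m)}(b).$$
Here $b'\neq b$ is another zero of $Q'$, and $m-1$ is the order of $b$. None of these quantities vanishes for $0<|t|<t_0$.

So each coefficient of $Y^{\rm tr}$ is holomorphic in $s$ on the punctured disc, with at most a pole at $s=0$. The level-zero term is holomorphic at $t=0$ and equals $z+O(t)$. (In the generic case of [1], one can take $q=1$, and none of the divisors vanishes at $t=0$.)

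We now argue by induction on $\ell\ge1$. Suppose that the differentials of level less than $\ell$ are symmetric, which is trivially true for $\ell=1$.

By Proposition 4, the Laurent expansion of $Y^{\rm tr}$ satisfies (E) through level $\ell$. By Proposition 2, so does $Y^{\rm gr}$. By Lemma 1, they agree through level $\ell$. This proves (4), together with the convergence of $W_{g,n}$, whenever $2g+n-1\le\ell$.

Finally, $W_{g,n}$ is symmetric, so the differentials of level $\ell$ are symmetric on the open set $\zeta(D)^n$. They are rational, so they are symmetric everywhere. This completes the induction and the proof. ∎

**Remark.** The kernel in (3) is $\int_\infty^\zeta\omega_{0,2}(\zeta_0,\cdot)$, whereas [1, §3.4] allows any base point. The choice makes no difference. The coefficient of $u^{m-1}$ in Lemma 3 shows that $\sum_{\eta\text{ near }b}\Omega(\eta)$ is holomorphic in $x$. Hence $\omega_{g,n}$, and with it $\Phi_{b,g}$, has no residue at $b$.
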